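\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\EX}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\col}[1]{\langle #1\rangle}
\newcommand{\CSU}{\mathcal{C}_{\mathrm{SU}}}
\newcommand{\CMU}{\mathcal{C}_{\mathrm{MU}}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bPhi}{\mathbf{\Phi}}
\newcommand{\bPsi}{\mathbf{\Psi}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{MIMO Networks: an Elementary Proof of the\\ Ergodic Mutual Information Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ergodic mutual information of a MIMO link with co-channel interferers in
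Rayleigh fading is a difference of two averages of the form
$\EX{\log\det(\bI+\bH\bPhi\bH^\dag)}$. Chiani, Win and Shin expressed this
average as a sum of determinants, for all numbers of antennas and all
multiplicities of the eigenvalues of $\bPhi$. In this paper we give a short,
self-contained proof of their theorem. We compute the mean trace of
$(\bI+\bH\bPhi\bH^\dag)^{-1}$ by adding the rows of $\bH$ one at a time. A
Gaussian change of variables splits each increment into two independent factors
with elementary means, and one polynomial division identifies the result with
the determinants. The proof uses no eigenvalue distribution, no function of
matrix argument and no representation theory. Repeated eigenvalues require no
limit.
\end{abstract}

\section{Introduction}\label{sec:intro}

Exact analysis of multiple-input multiple-output (MIMO) channels in Rayleigh
fading rests on the mean of $\log\det(\bI+\bH\bPhi\bH^\dag)$, where $\bH$ is
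Gaussian and $\bPhi$ collects the powers and the correlation on one side of the
link. The case of $\bPhi$ proportional to the identity was solved in
\cite{Tel}. Distinct eigenvalues were treated in \cite{CWZ,SRS}, and related
expressions appear in \cite{ATLV,MCT}. In a network, however, the antennas of
each user share one power level, so that $\bPhi$ has several repeated
eigenvalues.

The general formula is due to Chiani, Win and Shin \cite[Theorem~1]{CWS}. Their
proof starts from the joint eigenvalue density of a Gaussian quadratic form,
which contains a hypergeometric function of two matrix arguments. That function
is evaluated by Khatri's determinant formula \cite{Kha}, which in this case is
the Harish-Chandra--Itzykson--Zuber integral. Tall and wide matrices are treated
separately, eigenvalues are made to coalesce by a limit, and the density is
integrated with an identity of Andr\'eief type.

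Other routes replace these tools by different ones. In \cite{SMM} the mutual
information is obtained from character expansions. In \cite{RKG} the mean
eigenvalue density is rederived by integration over supermatrices. The shortest
earlier argument known to us is that of Tucci and Vega \cite{TV}, which covers
general test functions but is written for square $\bH$ and distinct eigenvalues.
It quotes the Gaussian average of a Schur polynomial, the expansion of power
sums in hook Schur polynomials and the Weyl dimension formula, and it ends with
a polynomial approximation. Repeated eigenvalues again need a limit.

In this paper we prove the theorem of \cite{CWS} in full generality, using only
calculus, Cramer's rule and the Cauchy--Binet formula. The proof consists of the
following steps:
\begin{itemize}
\item Evaluation of the determinants in the theorem, for any multiplicities, by
triangularization and one polynomial division (Lemma~\ref{lem:det}).
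\item An identity for the change in the mean trace of the inverse of a unitarily
invariant matrix when one row and one column are added (Lemma~\ref{lem:step}).
\item Summation of this identity over the rows of $\bH$ (Lemma~\ref{lem:res}),
followed by an integration over the signal-to-noise ratio (SNR).
\end{itemize}

Several ingredients are known. Lemma~\ref{lem:det} is classical Hermite
interpolation, and the mean determinant used in Lemma~\ref{lem:res} is familiar
from capacity bounds \cite{SL}. The formula in Lemma~\ref{lem:res} amounts to
the mean of the output SINR distribution of the MMSE combiner, found by Gao,
Smith and Clark \cite{GSC}; we derive it directly. Writing a resolvent as a
ratio of determinants, with a Gaussian integral for the denominator, is also the
starting point of the supersymmetry method used in \cite{RKG}. The sum that we
obtain parallels the biorthogonal expansions of correlation kernels in
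\cite{DF,KR}, which start from the joint eigenvalue density. What we believe to
be new is Lemma~\ref{lem:step} and the proof built on it.

Section~\ref{sec:sys} fixes the model. Sections~\ref{sec:det} and~\ref{sec:quad}
contain the algebraic and the probabilistic lemmas, and the theorem is stated
and proved in Section~\ref{sec:main}. Section~\ref{sec:ex} gives examples,
Section~\ref{sec:concl} concludes, and the Appendix proves the first two lemmas.

Bold letters denote vectors and matrices, $\dag$ is the conjugate transpose,
$\oplus$ is the direct sum, and logarithms are natural. We write
$[a]_k=a(a-1)\cdots(a-k+1)$, with $[a]_0=1$, and
$\Gamma_{(m)}(a)=\prod_{i=1}^m(a-i)!$. An empty matrix has determinant $1$ and
trace $0$.

\section{System Model}\label{sec:sys}

Let $n,p\ge1$ and $q=\min(n,p)$. Let $\bH$ be a $p\times n$ matrix of
independent, circularly symmetric complex Gaussian entries $h_{i,j}$ with zero
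mean and unit variance, and let $\bPhi$ be an $n\times n$ positive definite
matrix. Put
\begin{equation}\label{eq:C}
\bW=\bH\bPhi\bH^\dag,\qquad \CSU(n,p,\bPhi)=\EX{\log\det(\bI_p+\bW)} .
\end{equation}
This is the ergodic mutual information of a single-user Rayleigh channel with
one-sided correlation and with channel knowledge at the receiver only.

Networks reduce to \eqref{eq:C}. Suppose that a receiver with $p$ antennas hears
a desired user with $N_0$ antennas and interferers with $N_1,N_2,\ldots$
antennas, $N$ in total. If user $k$ sends independent Gaussian symbols at SNR
$\varrho_k$ per antenna, the desired link has ergodic mutual information
\cite[Sec.~II]{CWS}
\begin{equation}\label{eq:MU}
\CMU=\CSU(N_0+N,p,\varrho_0\bI_{N_0}\oplus\bPsi)-\CSU(N,p,\bPsi),\qquad
\bPsi=\bigoplus_{k\ge1}\varrho_k\bI_{N_k}.
\end{equation}

Let $\mu_{(1)}>\cdots>\mu_{(L)}$ be the distinct eigenvalues of $\bPhi^{-1}$,
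with multiplicities $m_1,\ldots,m_L$. Listed with repetition they are
$\mu_1\ge\cdots\ge\mu_n$. Let $d_i$ be the number of indices $l>i$ with
$\mu_l=\mu_i$. These are the $d_i$ of \cite{CWS}, where $\mu_i$ is written
$\mu_{(e_i)}$. The constant in the theorem is
\begin{equation}\label{eq:K}
K=\frac{(-1)^{p(n-q)}}{\Gamma_{(q)}(p)}\,
\frac{\prod_{i=1}^L\mu_{(i)}^{m_ip}}
{\prod_{i=1}^L\Gamma_{(m_i)}(m_i)\prod_{i<j}(\mu_{(i)}-\mu_{(j)})^{m_im_j}} .
\end{equation}
The two sides of the theorem will be compared through the functions
\begin{equation}\label{eq:DT}
D(s)=\prod_{i=1}^n\Bigl(1+\frac{s}{\mu_i}\Bigr)=\sum_{k\ge0}\sigma_ks^k,\qquad
T_r(s)=1-\frac1{D(s)}\sum_{k=0}^r\sigma_ks^k .
\end{equation}
For $s>0$ we have $0\le T_r(s)\le1$, and $T_r=0$ when $r\ge n$. For integers
$a\ge1$ we also use the gamma density and its tail,
\[
w_a(s)=\frac{s^{a-1}e^{-s}}{(a-1)!},\qquad G_a(s)=\int_s^\infty w_a(y)\,dy .
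\]

\section{Determinants with Eigenvalues of Arbitrary Multiplicity}\label{sec:det}

For a smooth function $g(\mu)$ on $(0,\infty)$, let $\col{g}$ be the column
vector with entries $g^{(d_i)}(\mu_i)$, $i=1,\ldots,n$. Define
\begin{equation}\label{eq:u}
u_j(\mu)=
\begin{cases}
\displaystyle\int_0^\infty x^{p-q+j-1}e^{-\mu x}\,dx
=\frac{(p-q+j-1)!}{\mu^{p-q+j}}, & 1\le j\le q,\\[2mm]
\mu^{n-j}, & q<j\le n .
\end{cases}
\end{equation}
Let $\bR$ be the matrix with columns $\col{u_1},\ldots,\col{u_n}$, and let
$\bR_k[g]$ be $\bR$ with its $k$th column replaced by $\col{g}$.

\begin{lemma}\label{lem:det}
We have $K\det\bR=1$. Moreover, for $1\le k\le q$ and $s>0$,
\begin{equation}\label{eq:det}
K\det\bR_k\!\left[\frac{u_k(\mu)}{\mu+s}\right]=\frac{T_{q-k}(s)}{s}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\section{The Mean Resolvent of a Gaussian Quadratic Form}\label{sec:quad}

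We first state the identity on which the proof depends. It does not require the
matrix to be built from Gaussian variables.

\begin{lemma}\label{lem:step}
Let $\bA$ be a random $m\times m$ positive definite matrix such that
$\bU\bA\bU^\dag$ has the same law as $\bA$ for every fixed unitary $\bU$. Let
$\alpha$ be its last diagonal entry, and let $\mathbf{B}$ be $\bA$ without its
last row and column. Then
\begin{equation}\label{eq:step}
\EX{\tr\bA^{-1}-\tr\mathbf{B}^{-1}}
=\int_0^\infty\frac{s^{m-1}}{(m-1)!}\,\EX{e^{-s\alpha}\det\mathbf{B}}ds .
\end{equation}
\end{lemma}

\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

For $\bA=\bI+\bW$, the quantities $\alpha$ and $\mathbf{B}$ depend on different
rows of $\bH$. The expectation on the right of \eqref{eq:step} therefore
factors, which gives the next lemma.

\begin{lemma}\label{lem:res}
For all $n$, $p$ and $\bPhi$,
\begin{equation}\label{eq:res}
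\EX{\tr\bW(\bI_p+\bW)^{-1}}=\sum_{r=0}^{q-1}\int_0^\infty w_{p-r}(s)\,T_r(s)\,ds .
\end{equation}
\end{lemma}

\begin{IEEEproof}
The law of $\bH$ is unchanged by unitary multiplication on either side. We may
thus take $\bPhi=\operatorname{diag}(1/\mu_1,\ldots,1/\mu_n)$, and
Lemma~\ref{lem:step} applies to the leading $m\times m$ block $\bA_m$ of
$\bI_p+\bW$, with $\mathbf{B}=\bA_{m-1}$.

Here $\alpha=1+\sum_j|h_{m,j}|^2/\mu_j$ is independent of $\bA_{m-1}$. The
$|h_{m,j}|^2$ are independent exponential variables of mean one, so
\[
\EX{e^{-s\alpha}}=e^{-s}/D(s).
\]
Expansion in principal minors and the Cauchy--Binet formula give
\[
\det\bA_{m-1}=\sum_{|\mathcal I|=|\mathcal J|}
|\det\bH_{\mathcal I,\mathcal J}|^2\prod_{j\in\mathcal J}\mu_j^{-1},
\]
where $\bH_{\mathcal I,\mathcal J}$ is the submatrix with rows
$\mathcal I\subseteq\{1,\ldots,m-1\}$ and columns
$\mathcal J\subseteq\{1,\ldots,n\}$. The $k!$ terms of a $k\times k$ minor of
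$\bH$ are orthonormal random variables, so the minor has mean square $k!$. Hence
\[
\EX{\det\bA_{m-1}}=\sum_{k=0}^{m-1}\frac{(m-1)!}{(m-1-k)!}\,\sigma_k ,
\]
and \eqref{eq:step} becomes
\[
\EX{\tr\bA_m^{-1}-\tr\bA_{m-1}^{-1}}
=\sum_{k=0}^{m-1}\int_0^\infty w_{m-k}(s)\,\frac{\sigma_ks^k}{D(s)}\,ds .
\]
Sum over $m=1,\ldots,p$. The left side telescopes. On the right, the terms with
$m-k=p-r$ are those with $k=0,\ldots,r$, so
\[
\EX{\tr(\bI_p+\bW)^{-1}}=\sum_{r=0}^{p-1}\int_0^\infty w_{p-r}(s)\,\bigl(1-T_r(s)\bigr)\,ds .
\]
Subtracting both sides from $p$ gives \eqref{eq:res}, because each $w_a$ has
integral one and $T_r=0$ for $r\ge n$.
\end{IEEEproof}

\section{Ergodic Mutual Information of a Single-User MIMO System}\label{sec:main}

We can now prove the formula of \cite[Theorem~1]{CWS}.

\begin{theorem}[Chiani, Win and Shin]\label{th:main}
For all $n,p\ge1$ and every positive definite $\bPhi$, whatever the
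multiplicities of its eigenvalues,
\begin{equation}\label{eq:main}
\CSU(n,p,\bPhi)=K\sum_{k=1}^{q}\det\bR^{(k)},
\end{equation}
where $K$ is given by \eqref{eq:K} and the $(i,j)$ entry of the $n\times n$
matrix $\bR^{(k)}$ is
\[
\begin{cases}
(-1)^{d_i}\int_0^\infty x^{p-q+j-1+d_i}e^{-\mu_ix}\,dx, & j\le q,\ j\ne k,\\[1mm]
(-1)^{d_i}\int_0^\infty x^{p-q+j-1+d_i}e^{-\mu_ix}\log(1+x)\,dx, & j=k,\\[1mm]
[n-j]_{d_i}\,\mu_i^{n-j-d_i}, & j>q .
\end{cases}
\]
\end{theorem}

\begin{IEEEproof}
We show that both sides of \eqref{eq:main} equal
\begin{equation}\label{eq:S}
S=\sum_{r=0}^{q-1}\int_0^\infty G_{p-r}(s)\,T_r(s)\,\frac{ds}{s}.
\end{equation}

For the left side we use
\[
\log\det(\bI_p+\bW)=\int_0^1\tr\bigl[t\bW(\bI_p+t\bW)^{-1}\bigr]\frac{dt}{t}.
\]
Replacing $\bPhi$ by $t\bPhi$ turns $\bW$ into $t\bW$ and $T_r(y)$ into
$T_r(ty)$. All integrands are nonnegative, so Lemma~\ref{lem:res} and the
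substitution $s=ty$ give
\[
\CSU(n,p,\bPhi)=\sum_{r=0}^{q-1}\int_0^\infty w_{p-r}(y)\int_0^yT_r(s)\,\frac{ds}{s}\,dy=S .
\]

For the right side, fix $k$ and put $a=p-q+k$. Differentiation under the
integral sign shows that $\bR^{(k)}=\bR_k[f_k]$, where
$f_k(\mu)=\int_0^\infty x^{a-1}e^{-\mu x}\log(1+x)\,dx$. Substituting $y=\mu x$
and writing $\log(1+y/\mu)=\int_0^y ds/(\mu+s)$, we get
\[
f_k(\mu)=u_k(\mu)\int_0^\infty w_a(y)\log\Bigl(1+\frac y\mu\Bigr)dy
=\int_0^\infty G_a(s)\,\frac{u_k(\mu)}{\mu+s}\,ds .
\]
The last integral may be differentiated in $\mu$ under the integral sign, since
$G_a$ is integrable and each $\mu$-derivative of $u_k(\mu)/(\mu+s)$ is bounded
for $s\ge0$ and $\mu$ in a compact subset of $(0,\infty)$. The determinant is
linear in its $k$th column, so Lemma~\ref{lem:det} gives
\[
K\det\bR^{(k)}=\int_0^\infty G_{p-q+k}(s)\,T_{q-k}(s)\,\frac{ds}{s}.
\]
This is the term $r=q-k$ of \eqref{eq:S}.
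\end{IEEEproof}

\section{Examples}\label{sec:ex}

The intermediate expression \eqref{eq:S} has a nonnegative integrand and
contains no differences of eigenvalues. For $n=1$ and for $p=1$ it reduces to
the familiar formulas
\[
\CSU(1,p,\bPhi)=\int_0^\infty w_p(y)\log\Bigl(1+\frac y{\mu_1}\Bigr)dy,\qquad
\CSU(n,1,\bPhi)=\int_0^\infty e^{-s}\Bigl(1-\frac1{D(s)}\Bigr)\frac{ds}{s}.
\]

As a second example, consider the network of Section~\ref{sec:sys}. Let $X_s$ be
a Poisson variable of mean $s$. Independently of it, declare each column $i$ of
$\bH$ active with probability $s/(s+\mu_i)$, independently of the other columns,
and let $B_s$ be the number of active columns. Then $G_a(s)=\Pr\{X_s<a\}$ and
$T_r(s)=\Pr\{B_s>r\}$. With $x^+=\max(x,0)$, \eqref{eq:S} reads
\[
\CSU(n,p,\bPhi)=\int_0^\infty\EX{\min\bigl(B_s,(p-X_s)^+\bigr)}\frac{ds}{s}.
\]
If $B_s^{0}$ and $B_s^{\mathrm I}$ count the active antennas of the desired user
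and of the interferers, then \eqref{eq:MU} gives
\[
\CMU=\int_0^\infty\EX{\min\bigl(B_s^{0},(p-X_s-B_s^{\mathrm I})^+\bigr)}\frac{ds}{s}.
\]
When all interfering powers tend to infinity, $B_s^{\mathrm I}\to N$ in
probability, and the integrand is dominated by the one without interference.
Thus $\CMU$ tends to $\CSU(N_0,p-N,\varrho_0\bI_{N_0})$ if $N<p$, and to zero
otherwise. This is the interference floor observed numerically in
\cite[Sec.~VI]{CWS}.

\section{Conclusion}\label{sec:concl}

We have proved the determinant formula for the ergodic mutual information by one
argument that covers all numbers of antennas and all eigenvalue multiplicities.
Unitary invariance, through Lemma~\ref{lem:step}, reduces the problem to the
Laplace transform of one diagonal entry and the mean of one determinant. The
joint eigenvalue density, which is a separate result of \cite{CWS}, is neither
used nor reproved here.

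\appendix[Proofs]

\subsection{Proof of Lemma~\ref{lem:det}}

Indices $j>q$ occur only when $q=p$. Hence, by \eqref{eq:u}, the functions
$\mu^pu_1,\ldots,\mu^pu_n$ are nonzero constant multiples of
\begin{equation}\label{eq:mon}
\mu^{q-1},\ldots,\mu,1,\ \mu^{n-1},\ldots,\mu^{q},
\end{equation}
and the product of the constants is $\Gamma_{(q)}(p)$.

To compute $\det\bR$, take out these constants and move the last $n-q$ columns
to the front. This contributes $\Gamma_{(q)}(p)$ and the sign
$(-1)^{q(n-q)}=(-1)^{p(n-q)}$, and it leaves $\col{\mu^{-p}\mu^{n-j}}$ in column
$j$. By adding multiples of later columns, replace $\mu^{n-j}$ with the monic
polynomial $\prod_{l>j}(\mu-\mu_l)$. At $\mu_i$ this polynomial vanishes to order
at least $d_i+1$ if $i>j$, and to order exactly $d_i$ if $i=j$. The matrix is now
upper triangular, with determinant
\[
\prod_{i=1}^n\Bigl(d_i!\,\mu_i^{-p}\prod_{l>i+d_i}(\mu_i-\mu_l)\Bigr)
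=\prod_{i=1}^L\frac{\Gamma_{(m_i)}(m_i)}{\mu_{(i)}^{m_ip}}
\prod_{i<j}(\mu_{(i)}-\mu_{(j)})^{m_im_j}.
\]
Comparison with \eqref{eq:K} gives $K\det\bR=1$.

For \eqref{eq:det}, put $r=q-k$, so that $u_k=c\,\mu^{r-p}$ with $c$ constant,
and define
\[
P(\mu)=\frac{1}{\mu+s}\left(\mu^r-(-s)^r\frac{D(-\mu)}{D(s)}\right).
\]
The bracket is a polynomial of degree at most $n$ that vanishes at $\mu=-s$, so
$P$ is a polynomial of degree less than $n$. Expanding
$1/(\mu+s)=s^{-1}\sum_{l\ge0}(-\mu/s)^l$ near $\mu=0$, we find that the
coefficient of $\mu^r$ in $P$ is
\[
\frac1s-\frac{1}{sD(s)}\sum_{l=0}^r\sigma_ls^l=\frac{T_r(s)}{s}.
\]
The difference $u_k/(\mu+s)-c\,\mu^{-p}P$ is $D(-\mu)$ times a smooth function
on $(0,\infty)$. Since $D(-\mu)$ vanishes at each $\mu_i$ to order greater than
$d_i$, we have $\col{u_k/(\mu+s)}=\col{c\,\mu^{-p}P}$. By \eqref{eq:mon},
$c\,\mu^{-p}P$ is a linear combination of $u_1,\ldots,u_n$, and the coefficient
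of $u_k$ in it is $T_r(s)/s$. The determinant in \eqref{eq:det} is therefore
$(T_r(s)/s)\det\bR$, as claimed.

\subsection{Proof of Lemma~\ref{lem:step}}

Let $\be$ be the last coordinate vector of $\mathbb{C}^m$. By Cramer's rule, for
$t\ge0$,
\begin{equation}\label{eq:cramer}
\det(\mathbf{B}+t\bI)=\det(\bA+t\bI)\;\be^\dag(\bA+t\bI)^{-1}\be .
\end{equation}
The logarithmic derivative at $t=0$ gives
\[
\tr\bA^{-1}-\tr\mathbf{B}^{-1}=\frac{\be^\dag\bA^{-2}\be}{\be^\dag\bA^{-1}\be}.
\]
By unitary invariance, the mean of this ratio does not change if $\be$ is
replaced by any other nonzero vector. We may therefore replace $\be$ by a
standard complex Gaussian vector $\bz$ independent of $\bA$. Given $\bA$, the
vector $\bv=\bA^{-1/2}\bz$ has density $\pi^{-m}\det\bA\,e^{-\bv^\dag\bA\bv}$,
and the ratio equals $\bv^\dag\bA^{-1}\bv/\bv^\dag\bv$. Since the integrand is
nonnegative,
\[
\EX{\tr\bA^{-1}-\tr\mathbf{B}^{-1}}
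=\frac1{\pi^m}\int_{\mathbb{C}^m}
\EX{\det\bA\;\frac{\bv^\dag\bA^{-1}\bv}{\bv^\dag\bv}\;e^{-\bv^\dag\bA\bv}}d\bv .
\]
By unitary invariance again, the expectation under the integral depends only on
$s=\bv^\dag\bv$. At $\bv=\sqrt s\,\be$ it equals
$\EX{e^{-s\alpha}\det\mathbf{B}}$, by \eqref{eq:cramer} with $t=0$. Polar
coordinates turn $\pi^{-m}d\bv$ into $s^{m-1}ds/(m-1)!$, which proves
\eqref{eq:step}.

\begin{thebibliography}{99}

\bibitem{Tel}
E.~Telatar, ``Capacity of multi-antenna Gaussian channels,'' \emph{Europ. Trans.
Telecomm.}, vol.~10, no.~6, pp.~585--595, 1999.

\bibitem{CWZ}
M.~Chiani, M.~Z. Win, and A.~Zanella, ``On the capacity of spatially correlated
MIMO Rayleigh-fading channels,'' \emph{IEEE Trans. Inform. Theory}, vol.~49,
no.~10, pp.~2363--2371, 2003.

\bibitem{SRS}
P.~J. Smith, S.~Roy, and M.~Shafi, ``Capacity of MIMO systems with
semicorrelated flat fading,'' \emph{IEEE Trans. Inform. Theory}, vol.~49,
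no.~10, pp.~2781--2788, 2003.

\bibitem{ATLV}
G.~Alfano, A.~M. Tulino, A.~Lozano, and S.~Verd\'u, ``Capacity of MIMO channels
with one-sided correlation,'' in \emph{Proc. IEEE ISSSTA}, Sydney, 2004,
pp.~515--519.

\bibitem{MCT}
M.~R. McKay, I.~B. Collings, and A.~M. Tulino, ``Achievable sum rate of MIMO
MMSE receivers: A general analytic framework,'' arXiv:0903.0666, 2009.

\bibitem{CWS}
M.~Chiani, M.~Z. Win, and H.~Shin, ``MIMO networks: The effects of
interference,'' \emph{IEEE Trans. Inform. Theory}, vol.~56, no.~1, pp.~336--349,
2010; arXiv:0802.0738.

\bibitem{Kha}
C.~G. Khatri, ``On the moments of traces of two matrices in three situations for
complex multivariate normal populations,'' \emph{Sankhy\=a, Ser.~A}, vol.~32,
pp.~65--80, 1970.

\bibitem{SMM}
S.~H. Simon, A.~L. Moustakas, and L.~Marinelli, ``Capacity and character
expansions: Moment generating function and other exact results for MIMO
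correlated channels,'' arXiv:cs/0509080, 2005.

\bibitem{RKG}
C.~Recher, M.~Kieburg, and T.~Guhr, ``On the eigenvalue density of real and
complex Wishart correlation matrices,'' arXiv:1006.0812, 2010.

\bibitem{TV}
G.~H. Tucci and M.~V. Vega, ``A note on functional averages over Gaussian
ensembles,'' \emph{J. Probab. Stat.}, Art.~ID 941058, 2013; arXiv:0910.0575.

\bibitem{SL}
H.~Shin and J.~H. Lee, ``Capacity of multiple-antenna fading channels: Spatial
fading correlation, double scattering, and keyhole,'' \emph{IEEE Trans. Inform.
Theory}, vol.~49, no.~10, pp.~2636--2647, 2003.

\bibitem{GSC}
H.~Gao, P.~J. Smith, and M.~V. Clark, ``Theoretical reliability of MMSE linear
diversity combining in Rayleigh-fading additive interference channels,''
\emph{IEEE Trans. Commun.}, vol.~46, no.~5, pp.~666--672, 1998.

\bibitem{DF}
P.~Desrosiers and P.~J. Forrester, ``A note on biorthogonal ensembles,''
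arXiv:math-ph/0608052, 2006.

\bibitem{KR}
A.~B.~J. Kuijlaars and P.~Rom\'an, ``Spherical functions approach to sums of
random Hermitian matrices,'' arXiv:1611.08932, 2016.

\end{thebibliography}

\end{document}
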